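\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
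\DeclareMathOperator{\Nm}{Nm}

\title{Picard rank one from a single Frobenius-trace kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a smooth projective \(n\)-fold in characteristic \(p\) whose
\(e\)-th Frobenius-trace kernel is ample has Picard rank \(1\), provided that
\(n \leq 7\) or that \(p^e\) exceeds a bound depending only on \(n\). Taking
\(e = 1\) confirms an expectation of Cheng and \"Ozavc{\i} in all but finitely
many characteristics in each dimension. In large characteristic, we also show
that all rational curves of low degree deform to free curves. Working with a
single kernel is a real constraint: we construct hypersurfaces whose first
kernel is ample and whose second is not.
\end{abstract}
\maketitle

\section*{Introduction}

A smooth projective variety \(X\) tends to have no contractions when a vector
bundle canonically attached to it is ample. This is so for the tangent bundle
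by Mori \cite{Mori}, and for the bundles associated with all branched coverings
of a complex manifold by Peternell and Sommese \cite{PS}. In characteristic
\(p > 0\), each power of the Frobenius morphism supplies such a bundle, the
\emph{\(e\)-th Frobenius-trace kernel}
\[
\cE_{X,e} := (F^e_*\sO_X/\sO_X)^\vee.
\]
Following Cheng and \"Ozavc{\i} \cite{CO}, we say that \(X\) is
\emph{Frobenius--Tschirnhausen ample} if the first of these,
\(\cE_X := \cE_{X,1}\), is ample. Carvajal-Rojas and Patakfalvi proved in
\cite{CRP} that such a variety is Fano, and that it has Picard rank \(1\) if its
dimension is at most \(3\). In any dimension, \cite[Theorem 1]{CO} states that
every non-constant morphism out of \(X\) is finite onto its image. Its authors
expect the Picard rank to be \(1\), and deduce this from the contraction
theorem where the latter is available.

Our main result gives the Picard rank without a contraction theorem, and from
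one kernel only:

\begin{IntroTheorem}\label{rank}
For every \(n \geq 1\) there is an integer \(q(n)\), independent of the
characteristic, with the following property. Let \(X\) be a smooth projective
\(n\)-fold in characteristic \(p\) such that \(\cE_{X,e}\) is ample for one
\(e \geq 1\). If \(n \leq 7\) or \(p^e \geq q(n)\), then \(X\) has Picard rank
\(1\).
\end{IntroTheorem}

In Picard rank \(1\), every curve meets every divisor, so a non-constant
morphism cannot contract a curve. The case \(e = 1\) therefore reads:

\begin{Corollary*}
Let \(X\) be a Frobenius--Tschirnhausen ample \(n\)-fold, with \(n \leq 7\) or
\(p \geq q(n)\). Then every nonzero effective divisor on \(X\) is ample, and
every non-constant morphism out of \(X\) is finite onto its image.
\end{Corollary*}

The argument for \cite[Theorem 1]{CO} uses the ampleness of \(\cE_{X,e}\) for
\emph{all} \(e\). It obtains this from the case \(e = 1\) through
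\cite[Lemma 1.1]{CO}, and Theorem \ref{examples} below shows that this lemma is
false. What the argument proves is thus finiteness of morphisms when all the
kernels are ample. Theorem \ref{rank} improves that statement in every
characteristic, in both its hypothesis and its conclusion.

The exceptional locus of a birational contraction contains a component of the
space of rational curves. Our second result is that, in large characteristic,
no component of low degree is confined to a proper subvariety, contractible or
not:

\begin{IntroTheorem}\label{free}
For all \(n\) and \(d\) there is an integer \(p(n,d)\) with the following
property. If \(X\) is a Frobenius--Tschirnhausen ample \(n\)-fold in
characteristic \(p \geq p(n,d)\), then every non-constant morphism
\(\PP^1 \to X\) of anti-canonical degree at most \(d\) is a specialization of
free ones.
\end{IntroTheorem}

Two numerical consequences of the ampleness of \(\cE_X\) underlie these
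results, and both hold in all characteristics. The first, \ref{length}, says
that a component of the space of rational curves which sweeps out a locus of
codimension \(c > 0\) has anti-canonical degree at least \(c+3\). This settles
\(n \leq 7\). The second, \ref{cotangent}, says that
\(\Omega_X \otimes \omega_X^{-2(n+1)}\) is nef. It bounds the negativity of all
higher kernels at once, which places the varieties in question in one family
over the integers. The remaining statements follow by spreading out.

The last result shows that one can neither pass freely to higher kernels nor
assume that \(X\) is Frobenius split:

\begin{IntroTheorem}\label{examples}
\leavevmode
\begin{enumerate}
\item[(i)] In characteristic \(2\) and for \(n \gg 0\), there is a smooth
hypersurface \(X \subset \PP^n\) of degree \(21\) such that \(\cE_{X,1}\) is
ample and \(\cE_{X,2}\) is not.
\item[(ii)] In any characteristic \(p\), for \(d > p^2\) and \(n \gg 0\), a
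general form of degree \(d\) in the ideal \((x_0^p,\ldots,x_n^p)\) defines a
smooth hypersurface \(X \subset \PP^n\) which is not Frobenius split, and for
which every \(\cE_{X,e}\) is ample.
\end{enumerate}
\end{IntroTheorem}

These hypersurfaces also run against the expectation, recorded in \cite{CO},
that \(\cE_X\) is never ample for complete intersections of degree greater than
\(2\). The classification of homogeneous spaces in \cite[Theorem 3]{CO} is not
affected by (i): see \ref{all-levels}.

The statement one would most like is Theorem \ref{rank} with no condition on
\(n\) or \(p^e\), and we have not been able to prove it. When \(n \geq 8\) and
\(p^e < q(n)\), we show only that every numerically nontrivial nef divisor is
big, see \ref{big}, and that the extremal rays obey \ref{length}. The integers
\(q(n)\) and \(p(n,d)\) come from Noetherian induction and are not explicit.

\smallskip
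\noindent\textbf{Notation. ---}
Varieties are integral, separated, and of finite type over an algebraically
closed field \(\kk\), of characteristic \(p > 0\) unless stated otherwise. We
write \(q = p^e\), and \(\mathfrak{a}^{[q]}\) for the ideal generated by the
\(q\)-th powers of the elements of \(\mathfrak{a}\). In
\S\S\ref{s-kernels}--\ref{s-spread}, \(X\) is a smooth projective variety of
dimension \(n\) and \(L := \omega_X^{-1}\). The theorems are clear for curves,
so we assume \(n \geq 2\). A morphism \(f \colon \PP^1 \to X\) is \emph{free} if
\(f^*\cT_X\) is globally generated.

\section{Frobenius-trace kernels}\label{s-kernels}

We collect the formal properties of the kernels, and then dispose of nef
divisors which are not big.

\para{Setup}\label{setup}
Put \(\cB_{X,e} := F^e_*\sO_X/\sO_X\), and let \(\Phi\) be the exact functor
\(\Phi(\cF) := F_*(\cF \otimes L^{p-1})\) on coherent sheaves. By duality for the
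finite flat morphism \(F^e\),
\[
\cP_e := (F^e_*\sO_X)^\vee \cong F^e_*L^{q-1} \cong \Phi^e(\sO_X),
\]
and \(\cE_{X,e}\) is the kernel of the map \(\cP_e \to \sO_X\) given by
evaluation at \(1\). Factoring this map through \(\cP_1\) gives an exact sequence
\[
0 \to \Phi(\cE_{X,e-1}) \to \cE_{X,e} \to \cE_X \to 0.
\]
So if some \(\cE_{X,e}\) is ample, then \(\cE_X\) is ample. In that case
\(\cP_1\) is nef, and \(L\) is ample by \cite[Proposition 5.9]{CRP}. Finally, if
\(\cI\) is the ideal of the diagonal of \(X \times X\), base change gives
\[
F^{e*}\cP_e \cong
\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*L^{q-1} \otimes \sO_{X \times X}/\cI^{[q]}\big).
\]

\para{Root ideals}\label{roots}
Let \(M\) be a line bundle and \(s \in \mathrm{H}^0(X,M^q)\). View \(s\) as a
section of \(M \otimes F^e_*\sO_X\), hence as a map \(\cP_e \to M\), and write
its image as \(\fb(s) \otimes M\). Locally \(s = \sum a_i^q e_i\) for a basis
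\((e_i)\) of \(F^e_*\sO_X\), and \(\fb(s)\) is generated by the \(a_i\). Thus, for
an ideal \(\mathfrak{a}\) in any local ring of \(X\),
\[
\fb(s) \subseteq \mathfrak{a} \iff s \in \mathfrak{a}^{[q]}.
\]
This is the ideal \((s)^{[1/q]}\) of \cite{BMS}.

\medskip
The next observation turns quotients of \(\cP_1\) into quotients of \(\cE_X\).
For a subvariety, it is dual to the exact sequence of Mallory recalled in
\cite[2.1]{CO}.

\begin{Lemma}\label{quotient}
Let \(u \colon U \to X\) be a morphism of varieties, and let
\(u^*\cP_1 \to \cQ\) be a generically surjective map of coherent
\(u^*F_*\sO_X\)-modules. If \(\cQ\) has rank less than \(p^n\) over \(\sO_U\),
then \(u^*\cE_X \to \cQ\) is generically surjective.
\end{Lemma}

\begin{proof}
Work at the generic point of \(U\). The kernel contains a nonzero linear form
\(\lambda\) on \(u^*F_*\sO_X\), say with \(\lambda(h) \neq 0\). It also contains
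\(h\lambda\), which does not vanish at \(1\). So the kernel and the hyperplane
\(u^*\cE_X\) together span \(u^*\cP_1\).
\end{proof}

\begin{Lemma}\label{fibration}
Suppose that a dense open subset \(X^\circ \subseteq X\) has a proper surjective
morphism to a variety \(Y\) with \(0 < \dim Y < n\). Then \(\cE_X\) is not ample.
\end{Lemma}

\begin{proof}
By Stein factorization, assume that \(\kk(Y)\) is algebraically closed in
\(\kk(X)\). Choose \(t \in \kk(Y)\) which is not a \(p\)-th power, and shrink
\(Y\) so that \(t\) is regular. Since \(t\) is not a \(p\)-th power in
\(\kk(X)\), it defines a section of \(\cB_{X,1}\) on \(X^\circ\) which is nonzero
at a general point \(x\). On a complete curve \(C\) through \(x\) in a fibre,
this gives a nonzero map \(\cE_X\rvert_C \to \sO_C\).
\end{proof}

\begin{Proposition}\label{big}
If \(\cE_X\) is ample, then every nef line bundle \(N \not\equiv 0\) on \(X\) is
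big.
\end{Proposition}

\begin{proof}
Suppose that \(N\) has numerical dimension \(\nu < n\), and put
\(H_j := N^j \otimes L\). Expanding the intersection numbers gives
\[
\lim_{j \to \infty} \frac{(H_j^n)}{(L \cdot H_j^{n-1})}
= \binom{n}{\nu}\Big/\binom{n-1}{\nu} \leq n.
\]
Fix \(j > 2n(n+1)\) for which this ratio is at most \(n+1\). The Miyaoka--Mori
theorem \cite[II.5.8]{Kollar} provides, through each point of a curve
\(B \subset X\), a rational curve \(C\) with
\(H_j \cdot C \leq 2n\,(H_j \cdot B)/(L \cdot B)\). Taking for \(B\) general
complete intersections of multiples of \(H_j\), we find that rational curves with
\(H_j \cdot C \leq 2n(n+1)\) pass through a general point of \(X\). By the choice
of \(j\), every curve of such degree has \(N \cdot C = 0\).

The connected rational \(1\)-cycles of \(H_j\)-degree at most \(2n(n+1)\) form a
proper family. By \cite[IV.4.16]{Kollar}, there is a proper morphism
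\(X^\circ \to Y\) on a dense open subset whose fibres are the equivalence classes
for chains of these cycles. The fibres have positive dimension, so \(Y\) is a
point by \ref{fibration}. Then the components of the cycles span all numerical
classes of curves on \(X\), by \cite[IV.3.13.3]{Kollar}. This forces
\(N \equiv 0\), a contradiction.
\end{proof}

\section{Rational curves}\label{s-curves}

The degree of \(\cE_X\) on a rational curve is compared with its rank in
\cite[Lemma 1.4]{CO}. We apply the same comparison to a quotient of \(\cE_X\)
determined by the deformations of the curve. Recall from \cite[II.1.2]{Kollar}
that an irreducible component \(M\) of \(\Hom(\PP^1,X)\) whose members have
anti-canonical degree \(\ell\) satisfies \(\dim M \geq \ell + n\).

\begin{Proposition}\label{length}
Assume that \(\cE_X\) is ample. Let \(M\) be a reduced irreducible component of
\(\Hom(\PP^1,X)\) of anti-canonical degree \(\ell > 0\), and let \(r\) be the
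generic rank of the differential of the evaluation map
\(u \colon \PP^1 \times M \to X\). If \(r < n\), then \(\ell \geq n - r + 3\).
\end{Proposition}

\begin{proof}
Shrink \(M\) so that \(U := \PP^1 \times M\) is smooth. The kernel \(\cK\) of
\(\cT_U \to u^*\cT_X\) is closed under brackets and \(p\)-th powers. The quotient
\(\cF := \cT_U/\cK\) is torsion-free of rank \(r\), so locally free in codimension
\(1\). Shrinking \(M\) again, we may assume that it is locally free. Let
\(C := \PP^1 \times \{m\}\) for a general \(m \in M\). Then \(\cF\rvert_C\) is
globally generated, and the injection
\(\mathrm{T}_mM \to \mathrm{H}^0(C,u^*\cT_X)\) factors through its sections.
Hence
\[
\deg_C \cF \geq \dim M - r \geq \ell + n - r. \tag{$*$}
\]

Let \(\pi \colon U \to V\) be the quotient by the foliation \(\cK\). By
\cite{Ekedahl}, \(V\) is smooth, the Frobenius morphism of \(U\) factors as
\(g \circ \pi\) with \(g \colon V \to U\) finite flat of degree \(p^r\), and
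\(\pi^*\omega_V \cong \omega_U \otimes (\det\cK)^{1-p}\). The last formula says
that \(\pi^*\omega_g \cong (\det\cF)^{p-1}\). Functions pulled back from \(X\) are
killed by \(\cK\), so \(u = v \circ \pi\) for a morphism \(v \colon V \to X\). By
the Jacobson correspondence, these functions generate \(\kk(V)\) over
\(\kk(U)^p\). Since \(u \circ g = F \circ v\), we obtain a generically surjective
map of \(u^*F_*\sO_X\)-modules
\[
u^*\cP_1 = u^*F_*L^{p-1} \longrightarrow \cQ := g_*v^*L^{p-1}.
\]
The bundle \(\cQ\) has rank \(p^r < p^n\). By \ref{quotient}, every summand of
\(\cQ\rvert_C\) receives a nonzero map from an ample bundle, so
\(\deg_C\cQ \geq p^r\).

To compute this degree, let \(G\) be a line bundle on \(V\). Then
\(\det g_*G \cong \det g_*\sO_V \otimes \Nm_g G\), and
\(\deg_C \Nm_g G = p^{r-1}\deg_C\pi^*G\) because \(g^*\Nm_g G \cong G^{p^r}\).
Apply this to \(G = v^*L^{p-1}\) and to \(G = \omega_g\), and use
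\(g_*\omega_g \cong (g_*\sO_V)^\vee\). The result is
\[
\deg_C\cQ = p^{r-1}(p-1)\big(\ell - \tfrac12\deg_C\cF\big).
\]
Therefore \(2\ell - \deg_C\cF \geq 2p/(p-1) > 2\). With \((*)\), this gives
\(\ell - (n-r) \geq 3\).
\end{proof}

\para{Proof of Theorem \ref{rank} for \(n \leq 7\)}\label{small}
Suppose that \(\cE_X\) is ample and that \(X\) has Picard rank at least \(2\). By
the cone theorem \cite[III.1.2]{Kollar}, the cone of curves of a smooth Fano
variety is spanned by finitely many rational curves of anti-canonical degree at
most \(n+1\). Let \(R\) be an extremal ray, and let \(M\) be a component of
\(\Hom(\PP^1,X)\) containing a rational curve of minimal degree \(\ell\) in
\(R\). This family is unsplit, so its curves sweep out a closed subvariety \(Z\),
say of codimension \(c\). Through each \(x \in Z\) there is an irreducible
subvariety \(Z_x \subseteq Z\), all of whose curves lie in \(R\), with
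\(\dim Z_x \geq \ell + c - 1\): see \cite[IV.2.6 and II.4.21]{Kollar}.

A nef line bundle supporting \(R\) is big by \ref{big}. Writing a multiple of it
as an ample divisor plus an effective one, we find a prime divisor \(D\) with
\(D \cdot R < 0\). Then \(Z \subseteq D\), so \(c \geq 1\). Now \ref{length}
applies with \(r \leq n - c\), and gives \(\ell \geq c+3\). Hence
\[
n - c \geq \dim Z_x \geq 2c+2.
\]
As \(n \leq 7\), every extremal ray has \(c = 1\), \(Z = D\), and
\(\dim Z_x \geq 4\).

Choose an extremal ray \(R'\) with \(D \cdot R' > 0\), necessarily different from
\(R\). It has a subvariety \(Z'_y\) of dimension at least \(4\) as above, and
\(Z'_y\) meets \(D = Z\) at some point \(x\). Since \(n \leq 7\), the intersection
\(Z_x \cap Z'_y\) contains a curve. Its class lies in both \(R\) and \(R'\), a
contradiction. \qed

\section{Uniform bounds}\label{s-bounds}

Throughout this section \(\cE_X\) is ample. We show that \(X\) lies in a family
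depending only on \(n\). The boundedness theorems of \cite{Sato} and
\cite{Fsig} concern threefolds and globally \(F\)-regular varieties,
respectively, and Theorem \ref{examples} shows that \(X\) need not be of either
kind. We start instead from the following substitute for ampleness of the higher
kernels.

\begin{Proposition}\label{cotangent}
The bundle \(\Omega_X \otimes L^{2(n+1)}\) is nef. With \(a := 2n(n+1)\), the
bundle \(\cP_e \otimes L^a\) is nef for every \(e \geq 1\).
\end{Proposition}

\begin{proof}
Let \(f \colon C \to X\) be a non-constant morphism from a smooth projective
curve, let \(\ell := \deg f^*L\), and let \(Q\) be a quotient line bundle of
\(f^*\Omega_X\) of degree \(-\mu < 0\). We must show that
\(\mu \leq 2(n+1)\ell\). The kernel \(\cK\) of \(f^*\Omega_X \to Q\) has rank
\(n-1\) and degree \(\mu - \ell\).

Let \(\cI\) be the ideal of the graph of \(f\) in \(C \times X\), so that
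\(\cI/\cI^2 = f^*\Omega_X\), and let \(\cI' \subset \cI\) be the preimage of
\(\cK\). Put
\[
\mathcal{J} := \sum\nolimits_{i + 2j \geq p} \cI^i\,\cI'^j.
\]
Choose local equations \(t,y_1,\ldots,y_{n-1}\) of the graph with
\(\cI' = (t^2,y_1,\ldots,y_{n-1})\), and give \(t\) weight \(1\) and each \(y_k\)
weight \(2\). Then \(\mathcal{J}\) is generated by the monomials of weight at
least \(p\). As \(\cI^{[p]} \subseteq \mathcal{J}\), the bundle
\(\mathcal{W} := \mathrm{pr}_{1*}(\mathrm{pr}_2^*L^{p-1} \otimes \sO/\mathcal{J})\)
is a quotient of \(f^*F^*\cP_1\) by \ref{setup}, and so it is nef. It has a
filtration with graded pieces
\[
Q^i \otimes \Sym^j\cK \otimes f^*L^{p-1}, \qquad i + 2j \leq p-1.
\]

Consider the tuples of non-negative integers \((i,j_1,\ldots,j_{n-1},i')\) with
\(i + 2\sum j_k + i' = p-1\). By symmetry, \(i\) and \(i'\) have the same average
\(\alpha\), and the \(j_k\) have the same average \(\beta\). Exchanging \(j_1\)
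with \(\lfloor i/2 \rfloor\), while keeping the parity of \(i\), is an involution
on these tuples. So \(\beta \leq \alpha/2\), and
\(p - 1 = 2\alpha + 2(n-1)\beta \leq (n+1)\alpha\). The slope of \(\mathcal{W}\)
now satisfies
\[
0 \leq (p-1)\ell - \alpha\mu + \beta(\mu - \ell)
\leq (p-1)\ell - \frac{\alpha\mu}{2}
\leq (p-1)\Big(\ell - \frac{\mu}{2(n+1)}\Big).
\]
This proves the first statement.

For the second, filter \(F^{e*}\cP_e\) by powers of the ideal of the diagonal.
The graded pieces are quotient bundles of \(\Sym^j\Omega_X \otimes L^{q-1}\) with
\(j \leq n(q-1)\). Symmetric powers of nef bundles are nef by \cite{Barton}, so
these pieces become nef after twisting by \(L^{aq} = F^{e*}L^a\).
\end{proof}

By \ref{roots}, a section \(s\) of \(L^{cq}\) now yields an ideal such that
\(\fb(s) \otimes L^{c+a}\) is a quotient of a nef bundle. We use this in the way
that Demailly \cite{Demailly} and Ein--Lazarsfeld--Nakamaye \cite{ELN} use
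differentiation of sections over the complex numbers.

\begin{Lemma}\label{very-ample}
There is an integer \(m\), depending only on \(n\), such that \(L^m\) is very
ample.
\end{Lemma}

\begin{proof}
Set \(t_0 := 0\) and \(t_{r+1} := rt_r + n + a + 2\). Fix a closed point \(x\). We
construct, for \(0 \leq r \leq n\), an ideal \(\fb_r \subseteq \fm_x\) whose zero
locus has codimension at least \(r\), and such that \(\fb_r \otimes L^{t_r}\) is a
quotient of an ample bundle. Begin with \(\fb_0 = 0\).

Given \(\fb_r\) with \(r < n\), let \(Z\) be a component of its zero locus of
codimension exactly \(r\), and put \(d := n-r\). Let \((O,\fn)\) be the local ring
of \(X\) at the generic point of \(Z\), and put \(c := rt_r + n+1\). We claim that
for \(q \gg 0\) there is
\[
s_Z \in \mathrm{H}^0(X,L^{cq})
\quad\text{with}\quad s_Z \in \fm_x^{[q]} \quad\text{and}\quad s_Z \notin \fn^{[q]}.
\]
Granting this, \(\fb_{r+1} := \fb_r + \sum_Z\fb(s_Z)\) has the required
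properties, by \ref{roots} and \ref{cotangent}.

Choose a power \(h\) of \(p\) such that \(L^h\) is very ample and
\(\fb_r^h \otimes L^{ht_r}\) is globally generated. Choose sections
\(s_0,\ldots,s_d\) of \(L^h\) with no common zero on \(Z\). They define a finite
morphism \(Z \to \PP^d\) of degree at least \(h^d\). So the ratios
\(z_i := s_i/s_0\) generate a rational function field \(K \subset O\), and
\[
\dim_K O/\fn^{[q]} = q^r\,[\kk(Z):K] \geq q^rh^d.
\]
Let \(V_j := s_0^{-j}\,\mathrm{H}^0(X,L^{hj}) \subset O\). These spaces increase
with \(j\), and \(V_iV_j \subseteq V_{i+j}\). General sections of
\(\fb_r^h \otimes L^{ht_r}\) give a system of parameters
\(u_1,\ldots,u_r \in V_{t_r} \cap \fn^h\) of \(O\). The algebra
\(O/(u_1,\ldots,u_r)\) has finite dimension over \(K\), and \(O\) is a
localization of \(\bigcup V_j\), so this algebra is spanned over \(K\) by some
\(V_{j_0}\). A monomial of degree \(rq/h\) or more in the \(u_i\) lies in
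\(\fn^{[q]}\) when \(r > 0\). It follows that \(O/\fn^{[q]}\) has a \(K\)-basis
taken from \(V_{j_0 + rt_rq/h}\).

Multiply this basis by the monomials in the \(z_i\) of degree at most
\((n+1)q/h - j_0\). The products lie in \(V_{cq/h}\) and are linearly independent
over \(\kk\) modulo \(\fn^{[q]}\). Their number is at least
\[
q^rh^d \cdot \frac{\big((n+1)q/h - j_0\big)^d}{d!}
= \Big(\frac{(n+1)^d}{d!} + o(1)\Big)q^n.
\]
For \(q \gg 0\), this exceeds \(q^n = \dim_\kk\sO_X/\fm_x^{[q]}\). Some nonzero
combination of the corresponding sections thus lies in \(\fm_x^{[q]}\), which
proves the claim.

The zero locus of \(\fb_n\) is finite. For a curve \(C\) through \(x\) and
\(h \gg 0\), a general section of \(\fb_n^h \otimes L^{ht_n}\) does not vanish
identically on \(C\) and has order at least \(h\) at \(x\). So
\(t_n (L \cdot C) \geq \operatorname{mult}_xC\), and the Seshadri constant of
\(L\) at every point is at least \(1/t_n\). By Musta\c{t}\u{a} and Schwede
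\cite[Corollary 3.2]{MS}, \(\omega_X \otimes H\) is very ample whenever \(H\) is
ample with Seshadri constant greater than \(2n\) at every point. Take
\(m = 2nt_n\) and \(H = L^{m+1}\).
\end{proof}

The degree is bounded by propagating multiplicities along chains of curves, a
strategy due to Nadel \cite{Nadel} in characteristic \(0\).

\begin{Lemma}\label{volume}
The number \((L^n)\) is bounded above in terms of \(n\).
\end{Lemma}

\begin{proof}
Let \(s\) be a nonzero section of \(L^k\), and put
\(\nu(x) := \max\{1,\ord_x(s)/k\}\). We claim that for closed points \(x\) and
\(y\) on an irreducible curve \(C\),
\[
\nu(x) \leq \lambda\,\nu(y)
\quad\text{where}\quad \lambda := n + (a+1)(L \cdot C).
\]
If not, choose a real number \(\nu > \nu(y)\) with \(\nu(x) > \lambda\nu\). For
\(q \gg 0\), let \(j := \lfloor q/(k\nu) \rfloor\) and choose a section \(t\) of
\(L^{q-jk}\) which does not vanish at \(y\). This is possible because
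\(\nu > 1\). The section \(s' := s^jt\) of \(L^q\) has \(\ord_y s' < q\) and
\(\ord_x s' \geq \lambda q\). With \(i := \lambda - n + 1\), we have
\(\fm_x^{\lambda q} \subseteq (\fm_x^i)^{[q]}\). So \(\fb(s')\) is trivial at \(y\)
and is contained in \(\fm_x^i\). On the normalization of \(C\), the map
\(\cP_e \otimes L^a \to L^{a+1}\) defined by \(s'\) is therefore nonzero, and its
image has degree at most \((a+1)(L \cdot C) - i = -1\). This contradicts
\ref{cotangent}.

By \cite[Theorem 3.3]{KMM}, which holds in every characteristic, any two points
of a smooth Fano \(n\)-fold lie on a connected chain of rational curves whose
total anti-canonical degree is at most a number \(d_0\) depending only on \(n\).
Join \(x\) to a point at which \(s\) does not vanish. The claim gives
\(\ord_x s \leq vk\), where \(v := (n + (a+1)d_0)^{d_0}\). Hence
\(h^0(X,L^k) \leq \binom{vk+n}{n}\) for all \(k\), and \((L^n) \leq v^n\).
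\end{proof}

\begin{Corollary}\label{family}
For each \(n\), there is a smooth projective morphism \(\mathcal{X} \to S\) of
schemes of finite type over \(\mathbf{Z}\), whose geometric fibres are Fano
\(n\)-folds and include every Frobenius--Tschirnhausen ample \(n\)-fold.
\end{Corollary}

\begin{proof}
By \ref{very-ample}, \ref{volume}, and general projection, these varieties embed
in \(\PP^{2n+1}\) with bounded degree. Geometrically integral subschemes of bounded
degree have only finitely many Hilbert polynomials, over all fields together, by
\cite[Corollaire 6.11]{Kleiman}. Let \(S\) be the open subscheme of the
corresponding Hilbert schemes over \(\mathbf{Z}\) on which the fibres are smooth,
geometrically connected, and Fano.
\end{proof}

\section{Spreading out}\label{s-spread}

Fix the family \(\mathcal{X} \to S\) of \ref{family} and a relatively very ample
line bundle \(A\). We seek constants valid on all geometric fibres. By Noetherian
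induction, it suffices to find them over a dense open subset of each integral
closed subscheme of \(S\). We may therefore assume that \(S\) is integral, and we
may replace it by any integral scheme of finite type which dominates it. In
particular, any finite collection of data on the geometric generic fibre \(X_\eta\)
may be assumed to extend over \(S\). Note that \(X_\eta\) may have characteristic
\(0\).

\para{Proof of Theorem \ref{rank} for large \(p^e\)}\label{large}
The geometric Picard rank is constant in a smooth projective family of Fano
varieties over an integral Noetherian base, by Gounelas and Javanpeykar
\cite{GJ}. So there is nothing to prove unless \(X_\eta\) has Picard rank at least
\(2\). In that case the cone theorem gives a nef line bundle \(N \not\equiv 0\) on
\(X_\eta\) and a curve \(C\) with \(N \cdot C = 0\). Extend both over \(S\).

The set of points of \(S\) whose fibre contains a rational curve of
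anti-canonical degree at most \(n+1\) and negative \(N\)-degree is constructible,
and it misses the generic point. After shrinking \(S\), the cone theorem shows
that \(N\) is nef on every fibre. It is numerically nontrivial on every fibre,
since \((N \cdot L^{n-1}) > 0\). If \((N^n) = 0\), then no fibre is
Frobenius--Tschirnhausen ample, by \ref{big}.

Otherwise \(N\) is big. After replacing it by a power and shrinking \(S\), there
is a section \(\sigma\) of \(N \otimes A^{-n-1}\) which is nonzero on every fibre.
The degree \(b\) of its divisor with respect to \(A\) is the same on all fibres,
and bounds the order of \(\sigma\) at every point.

Let \(X\) be a geometric fibre of characteristic \(p\), let \(q = p^e > b+1\), and
let \(x\) be a point of the curve \(C \subset X\). By Keeler
\cite[Theorem 1.1]{Keeler}, \(\omega_X \otimes A^{n+1} \otimes H\) is very ample
for every ample line bundle \(H\). Taking \(H = L \otimes N^{q-1}\) shows that
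\(N^{q-1} \otimes A^{n+1}\) has a section \(t\) of order exactly \(1\) at \(x\).
Then \(\sigma t\) is a section of \(N^q\) with
\[
1 \leq \ord_x(\sigma t) \leq b+1 < q,
\]
so its class in \(\sO_X/\fm_x^{[q]}\) is not a constant. The induced section of
\(\cB_{X,e} \otimes N\) is thus nonzero at \(x\). This gives a nonzero map
\(\cE_{X,e}\rvert_C \to N\rvert_C\) to a line bundle of degree \(0\), and so
\(\cE_{X,e}\) is not ample. \qed

\medskip
The next proof combines a birational form of Mallory's normal bundle obstruction,
see \cite[\S2]{CO}, with the dimension count by which Lehmann and Tanimoto study
non-dominant families of rational curves in \cite{LT}.

\para{Proof of Theorem \ref{free}}
If the generic point of \(S\) has positive characteristic, take \(p(n,d)\) larger
than it. So assume that it has characteristic \(0\). The non-constant maps from
\(\PP^1\) of degree at most \(d\) form a scheme of finite type over \(S\), in which
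the free maps are open. If they are dense in the generic fibre, then they are
dense in all fibres after shrinking \(S\). We may thus suppose that some component
\(M\) of \(\Hom(\PP^1,X_\eta)\) contains no free map. We show that, after shrinking
\(S\), no fibre is Frobenius--Tschirnhausen ample.

In characteristic \(0\), the general member of a dominant family of rational
curves is free, by \cite[II.3.10]{Kollar}. So the curves of \(M\) sweep out a
proper subvariety of \(X_\eta\). Let \(\mu \colon Y \to X_\eta\) be a projective
resolution of its closure, and put \(N := \omega_Y \otimes \mu^*L\). A general
member \(C\) of \(M\) lifts to a free curve on \(Y\). Therefore
\[
L \cdot C + n \leq \dim M \leq -K_Y \cdot C + \dim Y,
\]
and \(N \cdot C < 0\). So \(N\) is not pseudo-effective.

Since \(\mu^*L\) is semiample, it is \(\mathbf{Q}\)-linearly equivalent to a
divisor \(\Delta\) with \((Y,\Delta)\) klt. By \cite[Corollary 1.3.3]{BCHM}, there
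are a birational contraction \(Y \dashrightarrow Y'\) and a projective fibration
\(Y' \to W\) with positive-dimensional fibres, such that \(-(K_{Y'} + \Delta')\) is
ample over \(W\). The inverse map \(Y' \dashrightarrow Y\) is an open immersion
away from a closed subset of codimension at least \(2\). Let \(Y^\circ \subseteq Y\)
be the part of this open set lying over an affine open subset of \(W\). General
complete intersection curves in general fibres form a dominant family of complete
curves in \(Y^\circ\). Moreover, for some \(k > 0\), both \(N^{-k}\) and
\(N^{-k-1}\) have nonzero sections on \(Y^\circ\).

Extend these data over \(S\). Shrink \(S\) so that they keep the stated
properties on every fibre, \(\mu\) is generically unramified on every fibre, and
every positive residue characteristic exceeds \(k^2\). On a fibre of
characteristic \(p\), a monomial in the two sections is a nonzero section
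\(\sigma\) of \(N^{1-p}\). Consider, on \(Y^\circ\), the composite
\[
\mu^*\cP_1 \longrightarrow F_*(\mu^*L^{p-1})
\xrightarrow{\ \sigma\ } F_*(\omega_Y^{1-p}) \longrightarrow \sO_Y,
\]
where the last map is the trace. All three maps are generically surjective, and
the second term has rank \(p^{\dim Y} < p^n\). By \ref{quotient}, the composite is
nonzero on \(\mu^*\cE_X\). Restricting it to a complete curve through a general
point of \(Y^\circ\) shows that \(\cE_X\) is not ample. \qed

\section{Hypersurfaces}\label{s-hyper}

This section proves Theorem \ref{examples}, and is independent of
\S\S\ref{s-curves}--\ref{s-spread}. The step which fails in
\cite[Lemma 1.1]{CO} is the assertion, taken from \cite{BLNN}, that \(F_*\)
preserves anti-ampleness. For instance, let \(E\) be the exceptional curve on the
blowup of \(\PP^2\) at a point, and let \(H\) be ample with \(H \cdot E = 1\). Then
\((F_*H^{-1})\rvert_E\) contains \(F_*\sO_{\PP^1}(p-2)\), and so has a section.

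The passage to higher kernels does work under a stronger hypothesis, which the
ample homogeneous examples satisfy by \cite[Theorem 4.1]{CO}:

\begin{Lemma}\label{all-levels}
Let \(H\) be very ample on a smooth projective variety \(X\). If
\(\cE_X \otimes H^{-1}\) is an iterated extension of globally generated sheaves,
then so is every \(\cE_{X,e} \otimes H^{-1}\). In particular, every \(\cE_{X,e}\) is
ample.
\end{Lemma}

\begin{proof}
Call \(\cF\) good if \(\cF \otimes H^{-1}\) is such an iterated extension.
Quotients and extensions of good sheaves are good. If \(\cF\) is a good vector
bundle, then \(\cF \otimes H^{-1}\) is nef.

Multiplication by a basis of the sections of \(H\) defines a map from
\(F_*H^{-1}\) to a sum of copies of \(\cB_{X,1}\). It is injective on the fibre at
each point \(x\). Indeed, trivialize \(H\) by a global section, and choose another
global section \(y\) of order \(1\) at \(x\). If \(g\) and \(gy\) are both constant
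in \(\sO_X/\fm_x^{[p]}\), then \(g = 0\). Dually, \(\Phi(H)\) is a quotient of a sum
of copies of \(\cE_X\), so it is good. As \(\Phi\) is exact, it preserves good
sheaves. Conclude by induction with the sequence in \ref{setup}.
\end{proof}

\para{Truncated polynomials}\label{truncated}
From now on, let \(S := \kk[x_0,\ldots,x_n]\) and
\(\Lambda := S/(x_0^p,\ldots,x_n^p)\). A form \(\phi\) of degree \(\delta > 0\) has
\(\phi^p = 0\) in \(\Lambda\). Call \(\phi\) \emph{\(D\)-free} if, in degrees at most
\(D\) of \(\Lambda\), the annihilator of \(\phi\) is \((\phi^{p-1})\) and the
annihilator of \(\phi^{p-1}\) is \((\phi)\). This is an open condition on \(\phi\).

Let \(T\) be a set of \((D+1)\delta\) variables. Partition it into \(D+1\) blocks
of size \(\delta\), let \(\mu_0,\ldots,\mu_D\) be the products of the variables in
each block, and put \(\phi_T := \mu_0 + \cdots + \mu_D\).

\begin{Lemma}\label{packing}
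Fix \(D\) and \(1 \leq s \leq \delta\). For some \(\gamma > 0\) and all large \(n\),
there are at least \(\gamma n^s\) sets \(T_j\) as above, any two of which share
fewer than \(s\) variables. Every nontrivial linear combination of the
\(\phi_{T_j}\) is \(D\)-free.
\end{Lemma}

\begin{proof}
Put \(t := (D+1)\delta\). A given set of size \(t\) shares \(s\) or more elements
with at most \(\binom{t}{s}\binom{n+1-s}{t-s}\) sets of size \(t\). A maximal
family therefore has at least \(\binom{n+1}{s}\big/\binom{t}{s}^2\) members.

Next we show that \(\phi_T\) is \(D\)-free. Let \(\Gamma := \kk[\theta]/(\theta^p)\),
a Hopf algebra with \(\theta\) primitive. Let \(\theta\) act as \(\mu_i\) on the
truncated polynomial ring in the \(i\)-th block of variables, and as \(0\) on that
in the variables outside \(T\). Their tensor product is \(\Lambda\), with \(\theta\)
acting as \(\phi_T\). The \(i\)-th factor is the direct sum of a free
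\(\Gamma\)-module, spanned by the powers of \(\mu_i\), and a submodule in positive
degrees, spanned by the other monomials. A tensor product with a free module is
free. So \(\Lambda\) is the sum of a free module and a module in degrees greater
than \(D\), as required.

Finally, let \(\phi = \sum a_j\phi_{T_j}\) with \(a_i \neq 0\). Scaling the
variables outside \(T_i\) to zero degenerates \(\phi\) to \(a_i\phi_{T_i}\). By
openness, \(\phi\) is \(D\)-free.
\end{proof}

\para{The Frobenius direct image}\label{direct-image}
Let \(X \subset \PP^n\) be a smooth hypersurface of degree \(d\) with equation
\[
f = \sum\nolimits_j G_j^p\,f_j, \qquad \deg f_j = \delta,
\]
where the forms \(G_j\) have no common zero. Put \(D := d(p-1)\) and
\(w := (d-\delta)(p-1)\). The monomials with all exponents less than \(p\) give a
decomposition
\[
\cA_m := \big(F_*\sO_{\PP^n}(m)\big)\rvert_X
\cong \bigoplus\nolimits_i \Lambda_{m+pi} \otimes \sO_X(-i),
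\]
in which we suppress the Frobenius twist on scalars. Let \(\cA_m^{\leq k}\) be the
summand spanned by the monomials of degree at most \(k\). Then
\(\cA_D/\cA_D^{\leq D}\) is a sum of line bundles of negative degree. Since
\(\cA_m = F_*(\sO_{\PP^n}(m)/f^p)\), multiplication by \(f^{p-1}\) embeds
\(F_*\sO_X\) in \(\cA_D\). It is a subbundle, because the quotient is filtered by
bundles of the form \(F_*\sO_X(k)\).

\begin{Proposition}\label{complex}
Suppose that every nontrivial linear combination of the \(f_j\) is \(D\)-free. Then
\[
\cA_{-d}^{\leq w-\delta} \xrightarrow{\ f\ } \cA_0^{\leq w}
\longrightarrow F_*\sO_X \xrightarrow{\ f^{p-1}\ } \cA_D/\cA_D^{\leq D}
\]
is exact on every fibre. In particular, the cokernel \(\cQ\) of the first map is a
subbundle of \(F_*\sO_X\), and \(F_*\sO_X/\cQ\) is a subbundle of a sum of line
bundles of negative degree.
\end{Proposition}

\begin{proof}
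Let \(c = (c_0,\ldots,c_n)\) represent a point of \(X\). The ring
\(R := S/(x_0^p - c_0^p,\ldots,x_n^p - c_n^p)\) is graded by \(\mathbf{Z}/p\), and
the fibre of \(\cA_m\) is its piece of degree \(m\). It is also filtered by the
degree of polynomials, with associated graded ring \(\Lambda\), and this filtration
cuts out the fibres of the \(\cA_m^{\leq k}\). In \(R\), the polynomial \(f\) equals
the \(D\)-free form \(\phi := \sum G_j(c)^pf_j\) of degree \(\delta\), and
\(\phi^p = f(c)^p = 0\). The fibre of \(F_*\sO_X \subset \cA_D\) consists of the
multiples of \(\phi^{p-1}\). As \(w + \delta(p-1) = D\), the sequence is a
well-defined complex.

Suppose that \(h \in R\) has degree at most \(D\) and that \(\phi h = 0\). Its
leading form is killed by \(\phi\) in \(\Lambda\), so it is a multiple of
\(\phi^{p-1}\). Subtracting a lift of this multiple and repeating gives
\(h = \phi^{p-1}u\) with \(\deg u \leq w\). In the same way, if \(\deg u \leq w\) and
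\(\phi^{p-1}u = 0\), then \(u = \phi v\) with \(\deg v \leq w - \delta\). Both steps
respect degrees modulo \(p\), so the complex is exact on fibres. The ranks of
consecutive maps are lower semicontinuous and have constant sum, so they are
constant. The last statement follows.
\end{proof}

\para{Proof of Theorem \ref{examples}(ii)}
Take \(G_j = x_j\) and \(\delta = d - p\), and let \(f_0,\ldots,f_n\) be general. At
any point of \(\PP^n\), the \(1\)-jet of \(f\) can be prescribed arbitrarily, so
\(X\) is smooth by a dimension count. The hypothesis of \ref{complex} is open in
the \(f_j\), and it holds for \(n \gg 0\) by \ref{packing} with \(s = 2\).

Here \(w = p(p-1) < \delta\). So \(\cQ = \cA_0^{\leq w}\) is the sum of \(\sO_X\) and
line bundles of negative degree. Thus \(\cE_X(-1)\) is an extension of two globally
generated bundles, and all kernels are ample by \ref{all-levels}. A Frobenius
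splitting of \(X\) would induce one of its section ring \(S/(f)\). Fedder's
criterion \cite{Fedder} rules this out, since
\(f^{p-1} \in (x_0^p,\ldots,x_n^p)\). \qed

\para{A twisted cubic}\label{cubic}
For part (i), we choose the \(G_j\) so that \(\cQ\) has a slope which is not an
integer. Let \(C \subset \PP^n\) be the twisted cubic
\((s^3:s^2t:st^2:t^3:0:\cdots:0)\), with homogeneous ideal \(I\). Put
\[
g_0 := x_0^3, \qquad g_1 := x_0^2x_2, \qquad g_2 := x_3^3.
\]
These restrict to \(s^9\), \(s^7t^2\), and \(t^9\) on \(C\). Let \(g_3,\ldots,g_N\) be
a basis of \(I_3\), and let \(W \subset S_3\) be the span of all the \(g_j\). This
linear system has no base points. Let \(\cK\) be the kernel of
\(W \otimes \sO_{\PP^n} \to \sO_{\PP^n}(3)\).

\begin{Lemma}\label{syzygy}
The \(\mathbf{Q}\)-twisted bundle \(\cK(7/3)\) is nef. In particular, if \(p = 2\),
then \((F^*\cK)(5)\) is ample.
\end{Lemma}

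\begin{proof}
The syzygies of \((s^9,s^7t^2,t^9)\) have degrees \(2\) and \(7\). So
\(\cK\rvert_C\) is the sum of \(\sO_{\PP^1}(-2) \oplus \sO_{\PP^1}(-7)\) and a trivial
bundle. As \(C\) has degree \(3\), the statement holds on \(C\).

For all other curves, it suffices to show that \(\cK(2)\) is globally generated at
each point \(c \notin C\). Choose \(Q \in I_2\) with \(Q(c) \neq 0\), so that
\(QS_1 \subseteq W\). For \(g = \sum x_ih_i \in W\), the tensor
\(g \otimes Q - \sum Qx_i \otimes h_i\) is a section of \(\cK(2)\). The values of these
sections at \(c\) span \(W/QS_1\). The values of the sections
\(Qx_i \otimes x_jx_k - Qx_j \otimes x_ix_k\) span the intersection of the fibre
\(\cK\rvert_c\) with \(QS_1\). Together they span \(\cK\rvert_c\).

The second statement holds because \(2 \cdot 7/3 < 5\).
\end{proof}

\para{Proof of Theorem \ref{examples}(i)}
Let \(p = 2\), and let \(X\) be defined by
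\[
f := \sum\nolimits_{j=0}^N g_j^4f_j,
\]
where \(f_0,f_1,f_2\) are general in \(I_9\) and the other \(f_j\) are general in
\(S_9\). Then \(C \subset X\). In the notation of \ref{direct-image}, \(G_j = g_j^2\),
\(\delta = 9\), \(d = D = 21\), and \(w = 12\).

\textbf{Step 1.} For \(n \gg 0\), the following hold:
\begin{enumerate}
\item[(a)] \(X\) is smooth, and \(f_2\) has order \(1\) on \(X\) at
\(o := (1:0:\cdots:0)\);
\item[(b)] every nontrivial linear combination of the \(f_j\) is \(21\)-free; and
\item[(c)] the map \(\Lambda_k^{\oplus N+1} \to \Lambda_{k+9}\) given by
\((v_j) \mapsto \sum f_jv_j\) is injective for \(k = 1\) and \(k = 3\).
\end{enumerate}

At a point off \(C\), the \(1\)-jet of \(f\) is arbitrary, so being singular there
imposes \(n+1\) conditions. At a point of \(C\), the differential
\(\mathrm{d}f = \sum_{j \leq 2} g_j^4\,\mathrm{d}f_j\) is an arbitrary conormal vector
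of \(C\), so being singular there imposes \(n-1 > 1\) conditions. Hence \(X\) is
smooth. At \(o\) we have \(\mathrm{d}f = \mathrm{d}f_0\), which is independent of
\(\mathrm{d}f_2\). This proves (a).

Conditions (b) and (c) are open, so one example suffices. As
\(N + 1 \leq \binom{n+3}{3}\), we may take \(f_j = \phi_{T_j}\) from \ref{packing}
with \(s = 4\). These forms satisfy (b). They lie in \(I\), because each of their
monomials involves nine variables. For (c), let \(v\) be a squarefree monomial of
degree \(k \leq 3\). Each \(f_j\) has a monomial \(\mu\) with \(\mu v \neq 0\) in
\(\Lambda\). An equation \(\mu v = \mu'v' \neq 0\) forces \(\mu\) and \(\mu'\) to share
at least six variables, and hence to be equal. So the monomial \(\mu v\) occurs in
\(f_jv\) and in no other product of this kind, which gives (c).

\textbf{Step 2.} The bundle \(\cE_{X,1}\) is ample. By (b) and \ref{complex}, it
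suffices to show that \(\cQ/\sO_X\) is anti-ample. Filter the first map of
\ref{complex} by the degree of monomials. For \(0 \leq i \leq 6\), the map on
graded pieces is
\[
\Lambda_{2i-9} \otimes \sO_X(-i-6) \longrightarrow \Lambda_{2i} \otimes \sO_X(-i),
\qquad v \mapsto \sum\nolimits_j f_jv \otimes g_j^2.
\]
The source vanishes for \(i \leq 4\). For \(i = 5\) and \(i = 6\), condition (c)
shows that the map is a sum of twisted copies of
\((g_j^2) \colon \sO_X(-6) \to \sO_X^{\oplus N+1}\), followed by the inclusion of a
constant summand. So it is injective on fibres, and its cokernel is a sum of copies
of \((F^*\cK^\vee)(-i)\rvert_X\) and \(\sO_X(-i)\).

It follows that these cokernels, for \(1 \leq i \leq 6\), are the graded pieces of a
filtration of \(\cQ/\sO_X\). All of them are anti-ample, by \ref{syzygy}.

\textbf{Step 3.} The bundle \(\cE_{X,2}\) is not ample. Let \(C' \subset X\) be the
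inverse image of \(C\) under \(F^2\), and let \(\pi \colon C' \to C \cong \PP^1\) be the
restriction of \(F^2\). Then \((F^2_*\sO_X)\rvert_C = \pi_*\sO_{C'}\). It suffices to
find a non-constant function on \(C'\), since this gives a nonzero section of
\(\cB_{X,2}\rvert_C\).

Put \(M := \pi^*\sO_{\PP^1}(1)\), with sections \(\mathsf{s} := \pi^*s\) and
\(\mathsf{t} := \pi^*t\). Then \(M^3 \cong \sO_{C'}(4)\), and
\(g_j^4 = \pi^*(g_j\rvert_C)\) on \(C'\). The equation \(f = 0\) becomes
\[
\mathsf{t}^9f_2 = \mathsf{s}^7(\mathsf{s}^2f_0 + \mathsf{t}^2f_1).
\]
Since \(\mathsf{s}\) and \(\mathsf{t}\) have no common zero, the expressions
\(f_2/\mathsf{s}^7\) and \((\mathsf{s}^2f_0 + \mathsf{t}^2f_1)/\mathsf{t}^9\) glue to a
section \(z\) of \(\sO_{C'}(9) \otimes M^{-7}\). Then \(x_0z^3\) is a section of
\[
\sO_{C'}(28) \otimes M^{-21} \cong \sO_{C'}.
\]
Near \(o\), it is a unit times \(f_2^3\), which has order \(3\) by (a). So it vanishes
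at \(o\) and is nonzero modulo \(\fm_o^{[4]}\). It is therefore not constant. \qed

\end{document}
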